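\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\TG}{\mathcal{T}_G}

\title{Sensitivity Oracles for All-Pairs Mincuts\\ without the Connectivity Carcass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an undirected unweighted multigraph with $n$ vertices and $m$ edges. A sensitivity oracle for all-pairs mincuts is given two vertices $s,t$ and one failed or inserted edge, and must return the $(s,t)$-mincut of the modified graph. Baswana and Pandey built such oracles from the connectivity carcass of Dinitz and Vainshtein, and the later all-pairs oracles for failures rest on the carcass too. We give short proofs of the following results of Baswana and Pandey that use no part of it.
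\begin{enumerate}
\item Their main theorem: $\Oh(n^2)$ space suffices to report the new mincut value in $\Oh(1)$ time and a new mincut in $\Oh(n)$ time. Our oracle is a table of integers, and a value query compares eight of its entries. The proof needs only the closure of $(s,t)$-mincuts under union and intersection.
\item $\Oh(m)$ space suffices for query time $\Oh(\min(m,nc_{s,t}))$, where $c_{s,t}$ is the old mincut value.
\item The new value can be computed in $\Oh(1)$ time from $\Oh(n)$ words kept at each endpoint of the edge.
\end{enumerate}
\end{abstract}

\section{Introduction}

Mincuts measure how firmly two vertices of a network are connected. Throughout, $G=(V,E)$ is a connected undirected unweighted multigraph with $n\ge2$ vertices and $m$ edges. The \emph{value} $c(X)$ of a set $X\subseteq V$ is the number of edges with exactly one endpoint in $X$. An \emph{$(s,t)$-cut} is a set that contains $s$ and omits $t$. An \emph{$(s,t)$-mincut} is an $(s,t)$-cut of least value, and this value is written $c_{s,t}$. A set \emph{separates} two vertices if it contains exactly one of them.

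Links of a network fail and new links get added, and one would like to know the effect of such a change without a fresh maximum flow computation. A \emph{sensitivity oracle for all-pairs mincuts} is a data structure for $G$ that supports two queries, for distinct $s,t\in V$.
\begin{itemize}
\item \textsc{ft-Mincut}$(s,t,x,y)$: return an $(s,t)$-mincut of $G$ with the edge $(x,y)$ deleted, or its value.
\item \textsc{in-Mincut}$(s,t,x,y)$: return an $(s,t)$-mincut of $G$ with an edge $(x,y)$ added, or its value.
\end{itemize}

\paragraph{Previous Results:}
For one fixed pair, the DAG of Picard and Queyranne \cite{PQ80} represents all the mincuts. Gusfield and Naor \cite{GN93} recover this DAG for every pair from the DAGs of the $n-1$ edges of a Gomory--Hu tree \cite{GH61}, in $\Oh(mn)$ space. Baswana, Gupta, and Knollmann \cite{BGK22} handle insertions in $\Oh(n^2)$ space and $\Oh(1)$ time. Baswana and Pandey \cite{BP22} obtained the same bounds for failures, together with an $\Oh(m)$ space oracle and a distributed one.

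The proofs in \cite{BP22} start from the \emph{connectivity carcass} \cite{DV94,DV00}, which represents all Steiner mincuts of a vertex set. They use its cactus skeleton, the projection of vertices to paths of the skeleton, and the relation between these paths and reachability. Establishing these properties takes a paper of its own \cite{BP25}. The shortest treatment of the quadratic bound that we know is the warm-up in \cite[Section 3.1]{BPP26b}, which likewise assumes the skeleton, projection and distinctness theorems for the carcass.

\paragraph{Our Contribution:}
The bounds below are those of \cite{BP22}. The data structures and proofs are new.
\begin{enumerate}
\item \textbf{Constant query time} (Theorem \ref{thm:main}, the main result). We obtain $\Oh(n^2)$ space, $\Oh(1)$ time for the value, and $\Oh(n)$ time for the cut. The proof is contained in Sections \ref{sec:prelim} and \ref{sec:main} and assumes nothing beyond submodularity. Failures and insertions, values and cuts, all come from one formula.
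\item \textbf{Linear space} (Theorem \ref{thm:compact}). We obtain $\Oh(m)$ space and $\Oh(\min(m,nc_{s,t}))$ time by storing maximum flows implicitly.
\item \textbf{Labels} (Theorem \ref{thm:labels}). The first oracle splits into $n$ pieces of size $\Oh(n)$, and the pieces of $x$ and $y$ determine the new value for any pair $s,t$.
\end{enumerate}

\begin{remark}
Baswana and Pandey also state an output-sensitive bound for reporting all the pairs affected by an edge. We do not treat that query. For failures, it is noted in \cite{BPP26a} that the bound appears to need an additive $\Oh(n)$ term.
\end{remark}

Deleting or adding an edge $(x,y)$ changes the value of a set by one if the set separates $x$ and $y$, and leaves it alone otherwise. Since values are integers, we have the following two facts.

\begin{fact}\label{fact:fail}
If some $(s,t)$-mincut separates $x$ and $y$, then after the failure of $(x,y)$ it is an $(s,t)$-mincut of value $c_{s,t}-1$. If none does, every old $(s,t)$-mincut remains one, with value $c_{s,t}$.
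\end{fact}

\begin{fact}\label{fact:insert}
If some $(s,t)$-mincut does not separate $x$ and $y$, then after the insertion of $(x,y)$ it is an $(s,t)$-mincut of value $c_{s,t}$. If all do, every old $(s,t)$-mincut remains one, with value $c_{s,t}+1$.
\end{fact}

\paragraph{Related Work:}
Oracles with $\Oh(n)$ space and $\Oh(n)$ query time were found recently by Bhanja, Kenneth-Mordoch, and Petruschka \cite{BKP26} for insertions, and by Bhanja, Parter, and Petruschka \cite{BPP26a,BPP26b} for failures. They improve on the bounds of Theorem \ref{thm:compact} through a deeper use of the carcass, and we do not reprove them. They do not give the constant query time of Theorem \ref{thm:main}. Smallest mincuts that contain prescribed vertices and avoid a fixed root, which are our basic objects, are a familiar tool for global mincuts \cite{Gab91,KP09}. Arborescence packings, which we use for the linear space oracle, were used to construct Gomory--Hu trees in \cite{HKPB07}.

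\paragraph{Overview of our results:}
We keep two ideas from \cite{BP22}. A topological order of the Picard--Queyranne DAG is enough to answer the queries of one pair. Also, the hierarchy tree of Katz, Katz, Korman, and Peleg \cite{KKKP04} reduces the problem to sets $S$ in which all pairs have the same mincut value. What remains is to encode an order for each of the $\binom{|S|}{2}$ pairs in only $\Oh(|S|n)$ space.

Fix a root $r\in S$. For $a\in S$ and $v\in V$, take the smallest $(a,r)$-mincut containing $v$, and think of its size as the distance from $a$ to $v$. Break ties between different sets in one fixed way. Given $s,t\in S$, list first the vertices closer to $s$, by increasing distance from $s$. Then list the vertices equally far from both. End with the vertices closer to $t$, by decreasing distance from $t$. Our key observation is that this list is a topological order for the pair $(s,t)$. So the table of distances is all that needs to be stored.

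For linear space, we reduce a query to at most four graph searches, each in the residual graph of a maximum flow for an edge of the Gomory--Hu tree. We then show that these $n-1$ flows fit in $\Oh(m)$ space.

\paragraph{Organization of the paper:}
Section \ref{sec:prelim} proves the two standard facts that we need, and Section \ref{sec:main} proves the main theorem. Sections \ref{sec:compact} and \ref{sec:labels} give the linear space and distributed oracles. The appendix proves a known packing theorem that is used only in Section \ref{sec:compact}.

\section{Preliminaries}\label{sec:prelim}

Space is counted in words of $\Oh(\log(n+m))$ bits, and a cut is reported as a set of vertices. For $S\subseteq V$ with $|S|\ge2$, the Steiner mincut value $c_S$ is the minimum of $c_{a,b}$ over distinct $a,b\in S$.

\subsection{Union and intersection of \texorpdfstring{$(s,t)$}{(s,t)}-mincuts}

Since $c(X)=c(V\setminus X)$, the complements of the $(s,t)$-mincuts are the $(t,s)$-mincuts.

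\begin{lemma}\label{lem:lattice}
If $X$ and $Y$ are $(s,t)$-mincuts, then so are $X\cap Y$ and $X\cup Y$.
\end{lemma}
\begin{proof}
Both sets are $(s,t)$-cuts, so each has value at least $c_{s,t}$. By submodularity, $c(X\cap Y)+c(X\cup Y)\le c(X)+c(Y)=2c_{s,t}$.
\end{proof}

\subsection{The hierarchy tree of mincut values}

The tree $\TG$ of \cite{KKKP04} has subsets of $V$ as its nodes, with root $V$. Let $U$ be a node with $|U|\ge2$. Call two vertices of $U$ equivalent if no set of value $c_U$ separates them. The equivalence classes, of which there are at least two, are the children of $U$. The leaves are the $n$ singletons, so $\TG$ has at most $2n-2$ nodes other than the root.

Choose one \emph{representative} vertex in each child of $U$, and let $S_U$ be the set of these representatives.

\begin{observation}\label{obs:reps}
Let $s\ne t$, let $U$ be their lowest common ancestor (LCA) in $\TG$, and let $a,b\in S_U$ represent the children containing $s$ and $t$ respectively. Then $c_{s,t}=c_{a,b}=c_{S_U}$, and the $(s,t)$-mincuts are exactly the $(a,b)$-mincuts.
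\end{observation}
\begin{proof}
Any two vertices in different children of $U$ have mincut value $c_U$. A set of value $c_U$ separates neither $s$ from $a$ nor $t$ from $b$.
\end{proof}

\section{An \texorpdfstring{$\Oh(n^2)$}{O(n\texttwosuperior)} space oracle with constant query time}\label{sec:main}

We consider in turn a single pair, the pairs of a Steiner set, and all pairs.

\subsection{Height function for fixed \texorpdfstring{$s,t\in V$}{s,t in V}}

The next definition describes a (reversed) topological numbering of the Picard--Queyranne DAG, without reference to the DAG.

\begin{definition}[Height function]
A map $h:V\to\mathbb{Z}$ is a \emph{height function} for $(s,t)$ if
\begin{enumerate}
\item[(H1)] for each integer $\theta$, the set $\{v: h(v)\ge\theta\}$ is $\emptyset$, $V$, or an $(s,t)$-mincut, and
\item[(H2)] no $(s,t)$-mincut separates two vertices of equal height.
\end{enumerate}
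\end{definition}

\begin{lemma}\label{lem:query}
Let $h$ be a height function for $(s,t)$. After the failure or insertion of $(x,y)$, the new $(s,t)$-mincut value can be computed in $\Oh(1)$ time from $c_{s,t}$ and the heights of $s,t,x,y$. A new $(s,t)$-mincut can be computed in $\Oh(n)$ time from all the heights.
\end{lemma}
\begin{proof}
By (H2), $h(s)\neq h(t)$. So by (H1), both $A=\{v:h(v)=\max h\}$ and $B=\{v:h(v)>\min h\}$ are $(s,t)$-mincuts. In particular $h(s)=\max h$ and $h(t)=\min h$. Name the endpoints so that $h(x)\ge h(y)$, and apply Facts \ref{fact:fail} and \ref{fact:insert} as follows.

\emph{Failure.} If $h(x)>h(y)$, the mincut $\{v:h(v)\ge h(x)\}$ separates $x$ and $y$. Return it with value $c_{s,t}-1$. If $h(x)=h(y)$, no mincut separates them, and we return $A$ with value $c_{s,t}$.

\emph{Insertion.} If $h(x)<h(s)$, then $A$ omits both $x$ and $y$. If $h(y)>h(t)$, then $B$ contains both. In these cases return that set with value $c_{s,t}$. Otherwise $h(x)=h(s)$ and $h(y)=h(t)$, so by (H2) every mincut contains $x$ and omits $y$. Return $A$ with value $c_{s,t}+1$.
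\end{proof}

\subsection{Height functions for a Steiner set \texorpdfstring{$S$}{S}}\label{sec:steiner}

Let $S\subseteq V$ with $|S|\ge2$, and fix a root $r\in S$. Call a set $X$ \emph{tight} if $r\notin X$ and $c(X)=c_S$. A tight set that contains a vertex $a\in S$ is an $(a,r)$-mincut, because $c_{a,r}\ge c_S$. By Lemma \ref{lem:lattice}, the tight sets containing $a$ are closed under intersection. So for $a\in S$ and $v\in V$ we can define
\[
N(a,v)=\text{the smallest tight set containing $a$ and $v$, or $V$ if there is no such set.}
\]
Number the distinct sets among all the $N(a,v)$ as $1,2,3,\dots$ in order of non-increasing size, and let $w(a,v)$ be the number of $N(a,v)$. Thus two entries of $w$ are equal exactly when their sets are equal, and smaller sets have larger numbers. \emph{We store only the $|S|\times n$ table $w$.} Directly from the definition, for $a,b\in S$ and $u,v\in V$,
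\begin{equation}\label{eq:mono}
b,u\in N(a,v)\quad\Longrightarrow\quad N(b,u)\subseteq N(a,v)\ \text{ and }\ w(b,u)\ge w(a,v).
\end{equation}

Now let $s,t\in S$ be distinct vertices with $c_{s,t}=c_S$. One of them may be $r$. Define
\begin{equation}\label{eq:height}
h(v)=\begin{cases}
\phantom{-}w(s,v)&\text{if } w(s,v)>w(t,v),\\
\phantom{-}0&\text{if } w(s,v)=w(t,v),\\
-w(t,v)&\text{if } w(s,v)<w(t,v).
\end{cases}
\end{equation}
Exchanging $s$ and $t$ replaces $h$ by $-h$. So each statement about positive heights has a symmetric version for negative heights.

\begin{lemma}\label{lem:key}
Suppose $h(v)>0$. Then
\begin{enumerate}
\item[$(i)$] $N(s,v)$ is an $(s,t)$-mincut, and it lies inside every $(s,t)$-mincut that contains $v$;
\item[$(ii)$] $h(u)\ge h(v)$ for every $u\in N(s,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Since $w(t,v)<w(s,v)$, implication \eqref{eq:mono} gives $t\notin N(s,v)$. So $N(s,v)$ is not $V$, hence is tight, and hence is an $(s,t)$-mincut. Let $X$ be any $(s,t)$-mincut containing $v$. By Lemma \ref{lem:lattice}, $X\cap N(s,v)$ has value $c_S$. It omits $r$ and contains $s$ and $v$. The minimality of $N(s,v)$ gives $N(s,v)\subseteq X$.

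$(ii)$ By \eqref{eq:mono}, $N(s,u)\subseteq N(s,v)$ and $w(s,u)\ge w(s,v)$. So it is enough to show that $h(u)>0$. The set $N(s,u)$ omits $t$, so it differs from $N(t,u)$, and $h(u)\ne0$.

Suppose $h(u)<0$. By the symmetric version of $(i)$, the set $V\setminus N(t,u)$ is an $(s,t)$-mincut. It omits the vertex $u$ of $N(s,v)$, so by $(i)$ it omits $v$. Thus $v\in N(t,u)$, and \eqref{eq:mono} gives
\[
w(t,v)\ \ge\ w(t,u)\ >\ w(s,u)\ \ge\ w(s,v).
\]
This contradicts $h(v)>0$.
\end{proof}

\begin{lemma}\label{lem:height}
The map $h$ in \eqref{eq:height} is a height function for $(s,t)$.
\end{lemma}
\begin{proof}
(H1) Let $X=\{v:h(v)\ge\theta\}$. If $\theta\ge1$, Lemma \ref{lem:key} shows that $X$ is the union of the $(s,t)$-mincuts $N(s,v)$, $v\in X$. So $X$ is empty or an $(s,t)$-mincut. If $\theta\le0$, then $V\setminus X=\{v:-h(v)\ge1-\theta\}$ is empty or a $(t,s)$-mincut, by symmetry.

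(H2) If $h(x)=h(y)>0$, then $N(s,x)=N(s,y)$. By Lemma \ref{lem:key}$(i)$, an $(s,t)$-mincut that contains one of $x,y$ contains this set, and so contains both. The case $h(x)=h(y)<0$ is symmetric.

For height zero, we show that if an $(s,t)$-mincut separates a vertex $v$ from $r$, then $h(v)\ne0$. The side of this cut that contains $v$ is tight and contains exactly one of $s$ and $t$, say $s$. Then $t\notin N(s,v)$, so $N(s,v)\ne N(t,v)$, as required. Hence all vertices of height zero are always on the side of $r$.
\end{proof}

\subsection{Height functions for all pairs}

For every internal node $U$ of $\TG$, store the table $w$ of the Steiner set $S_U$. The tables have one row for each non-root node of $\TG$, so together they have at most $2n-2$ rows of length $n$. Each entry is at most $n^2$. For each ordered pair $(s,t)$, also store $c_{s,t}$ and pointers to the rows of the representatives $a,b$ from Observation \ref{obs:reps}. The total space is $\Oh(n^2)$.

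\begin{algorithm}[ht]
\caption{Height of a vertex $v$ for the pair $(s,t)$}\label{alg:height}
\begin{algorithmic}[1]
\Procedure{Height}{$s,t,v$}
\State $a,b\gets$ the two rows recorded for $(s,t)$
\If{$w(a,v)>w(b,v)$} \Return $w(a,v)$\EndIf
\If{$w(a,v)<w(b,v)$} \Return $-w(b,v)$\EndIf
\State \Return $0$
\EndProcedure
\end{algorithmic}
\end{algorithm}

By Lemma \ref{lem:height}, Algorithm \ref{alg:height} evaluates a height function for $(a,b)$ in $\Oh(1)$ time per vertex. By Observation \ref{obs:reps}, this is also a height function for $(s,t)$. Lemma \ref{lem:query} now gives the main theorem.

\begin{theorem}\label{thm:main}
Every undirected unweighted multigraph on $n$ vertices has a data structure of size $\Oh(n^2)$ with the following property. Given any distinct $s,t\in V$ and the failure or insertion of any one edge, it returns the new $(s,t)$-mincut value in $\Oh(1)$ time, and a new $(s,t)$-mincut in $\Oh(n)$ time.
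\end{theorem}

\begin{remark}
The construction of the height functions used only that $c$ is symmetric and submodular. So it applies unchanged to disconnected graphs, weighted graphs and hypergraphs. In all these settings, some $(s,t)$-mincut separates $x$ and $y$ if and only if $h(x)\ne h(y)$, whether or not $x$ and $y$ are adjacent.
\end{remark}

\section{An \texorpdfstring{$\Oh(m)$}{O(m)} space oracle}\label{sec:compact}

This section uses three classical results. We state the first two here.

\begin{lemma}[Gomory and Hu \cite{GH61}]\label{lem:gh}
There is a tree $T$ on $V$ such that, for every edge $(u,v)$ of $T$, the vertex set $A_{u,v}$ of the component of $T-(u,v)$ containing $u$ is a $(u,v)$-mincut of $G$. Moreover, $c_{s,t}$ is the minimum of $c_{u,v}$ over the edges $(u,v)$ on the path from $s$ to $t$ in $T$.
\end{lemma}

\begin{lemma}[Nagamochi and Ibaraki \cite{NI92}]\label{lem:ni}
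For every integer $k\ge1$, $G$ has a spanning subgraph $H_k$ with at most $kn$ edges in which every set $X$ has value at least $\min(k,c(X))$.
\end{lemma}

The third is less widely known, so we include a proof in Appendix \ref{app:packing}. A \emph{$u$-arborescence} is a tree directed away from its root $u$. It need not span the digraph.

\begin{lemma}[Bang-Jensen, Frank, and Jackson \cite{BFJ95}]\label{lem:packing}
Let $D$ be a loopless directed multigraph in which every vertex has equal in-degree and out-degree, and let $u$ be a vertex. For each vertex $v\ne u$, let $k(v)\ge0$ be an integer such that at least $k(v)$ arcs enter every set that contains $v$ and omits $u$. Then $D$ has arc-disjoint $u$-arborescences such that each $v\ne u$ lies in at least $k(v)$ of them.
\end{lemma}

\subsection{Maximum flows for the edges of \texorpdfstring{$T$}{T}}

For $u\in V$, form the graph $G_u$ from $G$ as follows. For each neighbor $v$ of $u$ in $T$, contract $A_{v,u}$ to a single vertex, still called $v$, and discard loops. This vertex has degree $c_{u,v}$, and every edge of $G_u$ has a contracted endpoint. So the graphs $G_u$ have at most $2\sum_{(u,v)\in T}c_{u,v}$ edges in total. As is well known, the sum is at most $2m$: root $T$, and bound each $c_{u,v}$ by the degree in $G$ of the lower endpoint. Hence all the graphs $G_u$ together have size $\Oh(m)$.

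\begin{lemma}\label{lem:local}
There is a data structure of size $\Oh(|G_u|)$ that, given a vertex $v\neq u$ of $G_u$, returns in $\Oh(|G_u|)$ time a set of edge-disjoint paths from $u$ to $v$ in $G_u$, one ending with each edge at $v$.
\end{lemma}
\begin{proof}
Replace each edge of $G_u$ by two opposite arcs. A set that contains $v$ and omits $u$ corresponds to a $(v,u)$-cut of $G$, so Lemma \ref{lem:packing} applies with $k(v)=c_{u,v}$. With each arc of an arborescence, store the arc that precedes it on the path from $u$.

Exactly $c_{u,v}$ arcs enter $v$, so all of them are used, each by a different arborescence. Following the pointers back from these arcs gives $c_{u,v}$ arc-disjoint paths. After opposite arcs are cancelled, the paths form a flow of value $c_{u,v}$ with at most one unit on each edge. Decompose this flow into paths, in linear time.
\end{proof}

We store $G$, $T$, and these structures for all $u$. Each edge of $G_u$ points to the corresponding edge of $G$.

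\begin{lemma}\label{lem:flow}
For any edge $(u,v)$ of $T$, a maximum flow from $u$ to $v$ in $G$ can be computed in $\Oh(m)$ time.
\end{lemma}
\begin{proof}
Suppose that each edge leaving $A_{u,v}$ has been assigned either no flow or one unit in some direction. The following procedure \textsc{Extend}$(u,v)$ makes such an assignment to the edges inside $A_{u,v}$, so that flow is conserved at every vertex of $A_{u,v}\setminus\{u\}$.
\begin{enumerate}
\item The edges already assigned are the edges at $v$ in $G_u$. Take the paths of Lemma \ref{lem:local}, and send along each path the amount prescribed for its last edge, in the prescribed direction. The other edges of $G_u$ get no flow.
\item Call \textsc{Extend}$(z,u)$ for each neighbor $z\ne v$ of $u$ in $T$.
\end{enumerate}
The sets $A_{z,u}$ in Step 2 partition $A_{u,v}\setminus\{u\}$. After Step 1, the net flow into each of them is zero. By induction, the call for $z$ gives conservation on $A_{z,u}\setminus\{z\}$, and therefore also at $z$. This proves that the procedure is correct.

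Now put one unit on every edge from $A_{u,v}$ to $A_{v,u}$, and call \textsc{Extend}$(u,v)$ and \textsc{Extend}$(v,u)$. The result is a flow of value $c_{u,v}$ from $u$ to $v$. Each graph $G_z$ is processed once, so the time is $\Oh(m)$.
\end{proof}

\begin{corollary}\label{cor:search}
Given an edge $(u,v)$ of $T$ and sets $P,Q\subseteq V$, we can find in $\Oh(m)$ time a $(u,v)$-mincut that contains $P$ and avoids $Q$, or decide that there is none.
\end{corollary}
\begin{proof}
A $(u,v)$-cut is minimum exactly when no residual arc of the maximum flow leaves it \cite{PQ80}. So it suffices to compute the set reachable from $P\cup\{u\}$ in the residual graph, and to test whether it avoids $Q\cup\{v\}$.
\end{proof}

\subsection{Query algorithm for an arbitrary pair}

Like Gusfield and Naor \cite{GN93}, we pass from the pair $(s,t)$ to edges of $T$. Walk from $s$ to $t$ in $T$, and let $(u_1,v_1),\dots,(u_q,v_q)$ be the edges with $c_{u_j,v_j}=c_{s,t}$, ordered and oriented along the walk. The sets $Z_j=A_{u_j,v_j}$ form an increasing chain of $(s,t)$-mincuts. Put $Z_0=\emptyset$ and $Z_{q+1}=V$. The \emph{layers} $Z_{i+1}\setminus Z_i$, $0\le i\le q$, can be read off $T$ in $\Oh(n)$ time.

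\begin{lemma}\label{lem:layer}
An $(s,t)$-mincut $X$ with $Z_i\subseteq X\subseteq Z_{i+1}$ is a $(u_j,v_j)$-mincut for some $j\in\{i,i+1\}$ with $1\le j\le q$.
\end{lemma}
\begin{proof}
The walk leaves $X$ along some edge $(u,v)$. Then $c_{u,v}\le c(X)=c_{s,t}$. So this edge is some $(u_j,v_j)$, and $X$ is a mincut for it. Since $v_j\notin Z_i$, we have $j\ge i$. Since $u_j\in Z_{i+1}$, we have $j\le i+1$.
\end{proof}

We look for the cuts required by Facts \ref{fact:fail} and \ref{fact:insert} using Corollary \ref{cor:search}. We always take $s\in P$ and $t\in Q$, so any cut found is an $(s,t)$-mincut. If the required cut does not exist, $Z_1$ is a valid answer to the query.

\emph{Failure.} If $x$ and $y$ lie in different layers, some $Z_j$ separates them. Suppose both lie in $Z_{i+1}\setminus Z_i$. If an $(s,t)$-mincut $X$ separates them, so does the $(s,t)$-mincut $(X\cup Z_i)\cap Z_{i+1}$. So it suffices to search the at most two edges given by Lemma \ref{lem:layer}, with $(P,Q)=(\{s,x\},\{t,y\})$ and with $(P,Q)=(\{s,y\},\{t,x\})$.

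\emph{Insertion.} If an $(s,t)$-mincut $X$ omits both $x$ and $y$, so does $X\cap Z_1$, which is a $(u_1,v_1)$-mincut by Lemma \ref{lem:layer}. If $X$ contains both, so does $X\cup Z_q$, which is a $(u_q,v_q)$-mincut. So two searches suffice.

This gives query time $\Oh(m)$. Note that the searches do not need $(x,y)$ to be an edge of the stored graph. To improve the time, build the same structure for each graph $H_k$ of Lemma \ref{lem:ni} such that $k$ is a power of two and $kn\le m$. The size bounds form a geometric series with sum $\Oh(m)$. Given a query, read $c_{s,t}$ from $T$, and let $k\le 2c_{s,t}$ be the least power of two exceeding it. If $kn\le m$, search in $H_k$, which has the same $(s,t)$-mincuts as $G$. Otherwise $m<2nc_{s,t}$, and we search in $G$. This proves the following theorem.

\begin{theorem}\label{thm:compact}
Every connected undirected unweighted multigraph with $n$ vertices and $m$ edges has a data structure of size $\Oh(m)$ with the following property. Given any distinct $s,t\in V$ and the failure or insertion of any one edge, it returns a new $(s,t)$-mincut and its value in $\Oh(\min(m,nc_{s,t}))$ time.
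\end{theorem}

\section{Distributing the oracle among the vertices}\label{sec:labels}

We return to the tables of Section \ref{sec:main}. The label $\mathcal{L}_v$ of a vertex $v$ contains column $v$ of every table, which is at most $2n-2$ numbers. It also contains $\TG$ with the values $c_U$, prepared in $\Oh(n)$ space for constant time LCA and level ancestor queries \cite{BF00,BF04}. Given $s$ and $t$, the labels $\mathcal{L}_x$ and $\mathcal{L}_y$ therefore yield $c_{s,t}$, the representatives $a,b\in S_U$, and the heights $h(x)$ and $h(y)$.

Lemma \ref{lem:query} also needs $h(s)$ and $h(t)$. No $(s,t)$-mincut separates $s$ from $a$ or $t$ from $b$, so by (H1) these heights equal $h(a)$ and $h(b)$. Write $N_a=N(a,a)$. The second part of the next lemma is the known laminarity of nearest mincuts \cite{HKPB07,BGK22}.

\begin{lemma}\label{lem:laminar}
If $b\in N_a$ then $h(a)=0$, and otherwise $h(a)=w(a,a)$. The sets $N_a$, $a\in S_U$, are pairwise nested or disjoint.
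\end{lemma}
\begin{proof}
By \eqref{eq:mono}, $N_a\subseteq N(b,a)$, with equality exactly when $b\in N_a$. This gives the first claim. If $b\in N_a$ or $a\in N_b$, then $N_a$ and $N_b$ are nested by \eqref{eq:mono}. Otherwise $h(a)>0>h(b)$. By Lemma \ref{lem:key}$(i)$ and its symmetric version, $V\setminus N_b$ is then an $(a,b)$-mincut, and it contains $N_a$.
\end{proof}

So $S_U$ can be ordered in such a way that every $N_a\cap S_U$ is an interval. For each row $a$, add to every label the position of $a$, the two ends of its interval, and $w(a,a)$. Then $h(a)$, and symmetrically $h(b)$, can be found in constant time. We have proved the following.

\begin{theorem}\label{thm:labels}
Each vertex $v$ can be given a label $\mathcal{L}_v$ of size $\Oh(n)$ such that, for any distinct $s,t\in V$, the $(s,t)$-mincut value before and after the failure or insertion of $(x,y)$ can be computed in $\Oh(1)$ time from $\mathcal{L}_x$ and $\mathcal{L}_y$.
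\end{theorem}

\section{Conclusion}

A table with at most $2n-2$ rows gives constant time access to a Picard--Queyranne order for every pair of vertices, and this is all that a single-edge sensitivity query needs. We leave two questions.
\begin{enumerate}
\item Does the $\Oh(n)$ space representation of \cite{BPP26b} also have a short proof that avoids the carcass?
\item Can height functions for all pairs be stored in $o(n^2)$ bits and still be evaluated in polylogarithmic time?
\end{enumerate}

\appendix
\section{Proof of Lemma \ref{lem:packing}}\label{app:packing}

The proof is by splitting off, a standard technique for such digraphs \cite{Fra89,Jac88}. We use induction on the number of vertices, the case of one vertex being trivial. Choose $z\ne u$ with $k(z)$ minimum.

For a vertex set $Y$, let $d(Y)$ be the number of arcs entering $Y$. Equally many arcs leave $Y$, so $2d$ is the cut function of the underlying undirected multigraph. Let $R(Y)$ be the largest $k(v)$ over the vertices $v\notin\{u,z\}$ that $Y$ separates from $u$, or $0$ if there is none. Both $d$ and $R$ are invariant under complementation, and $d\ge R$.

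For any two sets $Y,Y'$, at least one of the following holds:
\begin{align}
R(Y)+R(Y')&\le R(Y\cap Y')+R(Y\cup Y'),\label{eq:a}\\
R(Y)+R(Y')&\le R(Y\setminus Y')+R(Y'\setminus Y).\label{eq:b}
\end{align}
Indeed, complementing one of the two sets exchanges \eqref{eq:a} and \eqref{eq:b}, so we may assume $u\notin Y\cup Y'$. If $R(Y)$ or $R(Y')$ is zero, \eqref{eq:a} holds. Otherwise take vertices $v\in Y$ and $v'\in Y'$ attaining the two maxima. If either lies in $Y\cap Y'$, then \eqref{eq:a} holds. If neither does, then \eqref{eq:b} holds.

\paragraph{Removing $z$.}
Let $(z,b)$ be an arc. We claim that there is an arc $(a,z)$ such that replacing these two arcs by $(a,b)$ preserves $d\ge R$. If $a=b$, the new loop is discarded. In-degrees remain equal to out-degrees, so it suffices to check the sets $Y$ with $z\notin Y$. For these, $d(Y)$ drops by one if $a,b\in Y$, and is unchanged otherwise. Call $Y$ \emph{critical} if $b\in Y$, $z\notin Y$, and $d(Y)=R(Y)$. We need an arc $(a,z)$ whose tail lies in no critical set. If there is no critical set, any arc entering $z$ will do.

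Let $Y,Y'$ be critical. The arc $(z,b)$ joins the complement of $Y\cup Y'$ to $Y\cap Y'$, so counting arcs gives $d(Y\setminus Y')+d(Y'\setminus Y)<d(Y)+d(Y')$. Since $d\ge R$, this rules out \eqref{eq:b}. Then \eqref{eq:a} and submodularity give
\[
d(Y\cap Y')+d(Y\cup Y')\le d(Y)+d(Y')\le R(Y\cap Y')+R(Y\cup Y'),
\]
so $Y\cup Y'$ is critical. Hence one critical set $Y$ contains all the others. If every arc entering $z$ had its tail in $Y$, we would have $d(Y\cup\{z\})<d(Y)=R(Y)=R(Y\cup\{z\})$, which is impossible. This proves the claim.

Repeat the replacement until $z$ is isolated, and delete $z$. By induction, the resulting digraph has arc-disjoint $u$-arborescences such that each $v\notin\{u,z\}$ lies in at least $k(v)$ of them. Add $k(z)$ arborescences consisting of $u$ alone. By the choice of $z$, every vertex other than $z$ now lies in at least $k(z)$ arborescences.

\paragraph{Restoring $z$.}
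Expand each new arc $(a,b)$ back into $(a,z),(z,b)$. The arborescences become arc-disjoint subgraphs of $D$, in each of which every vertex is reachable from $u$. Replace each subgraph by a $u$-arborescence spanning it.

Suppose $z$ now lies in $j<k(z)$ arborescences. They use only $j$ of the at least $k(z)$ arcs entering $z$ in $D$, so some arc $(a,z)$ is unused. The vertex $a$ lies in more than $j$ arborescences, so one of them omits $z$. Add $(a,z)$ to that arborescence. Repeating this until $z$ lies in $k(z)$ arborescences completes the proof. \qed

\end{document}
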